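\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\sep}{sep}

\begin{document}
\title{Tight list sizes for random linear codes over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wootters proved that a random linear binary code of rate $1-H(p)-\eps$ has list size at most $H(p)/\eps+2$. Recent work extends this to each fixed field $\F_q$ as $\eps\to0$, but the best bound valid for all $q$ and $\eps$ is larger by a factor of up to $q/\ln q$. We determine the list size for all $q$ and $\eps$ at once. Up to factors depending only on $p$, it is
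\[
\frac1\eps+\min\Big\{q,\frac1\eps\Big\}\cdot\frac{\ln q}{\ln(2+q\eps)} .
\]
For $L\ge C_p\,q\ln q$ we also find the exact threshold rate for $(p,L)$-list-decodability. This is new even for binary codes, and the range of $L$ is optimal up to the constant.

The same techniques show (a) that the average-radius list size is $\Theta_p\big(\frac{\ln q}{\eps\ln(2+q\eps)}\big)$, and (b) that random linear codes come within $\eps$ of the generalized Singleton bound as soon as $q>6^{1/\eps}$. This alphabet size is optimal up to the base of the exponential.
\end{abstract}

\section{Introduction}\label{sec:intro}
A code $\cC\subseteq\F_q^n$ is \emph{$(p,L)$-list-decodable} if no $L+1$ distinct codewords are all within Hamming distance $pn$ of a single word. It is \emph{$(p,L)$-average-radius list-decodable} if no $L+1$ distinct codewords have average distance at most $pn$ from a single word. The least such $L$ is the \emph{list size}, respectively the \emph{average-radius list size}, of $\cC$. For $p<1-1/q$, the list-decoding capacity theorem says that list size $O(1/\eps)$ is attainable at rate $1-H_q(p)-\eps$, whereas rate $1-H_q(p)+\eps$ forces exponentially large lists. Here $H_q$ is the $q$-ary entropy function.

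The positive half of that theorem uses unstructured random codes. Random \emph{linear} codes are harder to analyze, because the codewords in a list may be linearly dependent. Li and Wootters~\cite{LW21} showed that over $\F_2$ the dependencies do no harm: the list size is at most $H_2(p)/\eps+2$ for every $\eps$. They conjectured an analogous bound over larger alphabets. Silas~\cite{Sil26} and Yuan and Zhu~\cite{YZ26} have since proved one when $\eps$ is small enough in terms of $p$ and $q$. A separate line of work gives list size $O(1/\eps)$ when $q$ is superexponential in $1/\eps$. Between these two extremes, even the order of magnitude of the list size has been unknown.

\paragraph{Our contributions.} We fix the radius $p$ and treat all $q$ and $\eps$ together.
\begin{itemize}
\item \textbf{The list size over every field.} We prove upper and lower bounds that match up to a factor depending only on $p$. The list size is always $O_p(\ln q/\eps)$, which improves the previous dependence on $q$ exponentially. The bound $\floor{H_q(p)/\eps}+1$ holds until $\eps$ reaches order $1/(q\ln q)$, and then it fails.
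\item \textbf{The exact threshold rate.} For $L\ge C_p\,q\ln q$, we give a formula with no error term for the rate at which a random linear code stops being $(p,L)$-list-decodable.
\item \textbf{The average-radius list size.} We again prove matching bounds for all $q$ and $\eps$. For small $\eps$ the coefficient of $1/\eps$ is $\Theta_p(\ln q)$. It was known to lie between $\Omega_p(1)$ and $O(q/\ln q)$.
\item \textbf{Optimal alphabet size.} Random linear codes of rate $R$ are $(1-R-\eps,O(1/\eps))$-list-decodable over fields of size $2^{O(1/\eps)}$. The previous bound was $2^{O(\log(1/\eps)/\eps)}$.
\end{itemize}
The results have two limitations. Except in the last item, the constants depend on $p$, unlike those of~\cite{LW21}. Also, we always let $n\to\infty$ with the other parameters fixed.

\subsection{Outline of paper}
Section~\ref{sec:prev} reviews earlier work and states our theorems. Section~\ref{sec:simple} translates the problem into entropy inequalities and proves the result on alphabet size, which introduces our main tool in its simplest form. Section~\ref{sec:main} proves the upper bounds on both list sizes, and Section~\ref{sec:exact} computes the threshold rate. The lower bounds are in Appendix~\ref{app:lb}.

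\subsection{Notation}
A \emph{random linear code of rate $R$} is a uniformly random subspace of $\F_q^n$ of dimension $\floor{Rn}$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$.

We fix $p\in(0,1)$ and let $q$ range over the prime powers with $p<1-1/q$. \emph{In our results and proofs, the positive constants $c,C,c_1,C_1,\dots$ and those hidden in $O,\Omega,\Theta$ depend only on $p$.} Unnumbered constants may change from line to line.

Shannon entropy $H(\cdot)$ is in nats. Put $b(x)=-x\ln x-(1-x)\ln(1-x)$ and
\[
h(x)=H_q(x)\ln q=b(x)+x\ln(q-1).
\]
Let $\mu_x$ be the distribution on $\F_q$ with mass $1-x$ at $0$ and $x/(q-1)$ elsewhere. It has entropy $h(x)$. Fix $p_1>p$ with $p_1<1-1/q$ for all $q$ under consideration. For $x\in[p,p_1]$,
\begin{equation}\label{eq:basic}
x\ln q\le h(x)\le\ln q,\qquad h'(x)=\ln\frac{(q-1)(1-x)}{x}=\Theta(\ln q),\qquad 1-x-\frac{x}{q-1}=\Omega(1).
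\end{equation}
So there is a constant $\eps_0$ such that, for $0<t\le2\eps_0$, the equation $H_q(r)=H_q(p)+t$ has a solution $r\in(p,p_1]$ with $r-p=\Theta(t)$ and $r-p\le r/2$.

We often use Gibbs' inequality: if each $\nu_z$ is a nonnegative function of total mass at most $1$, then $H(Y\mid Z)\le\E[-\ln\nu_Z(Y)]$. Finally, for $0<\eps\le1$ define
\[
K(q,\eps)=\frac{\ln q}{\ln(2+q\eps)},\qquad M(q,\eps)=\min\{q,1/\eps\}\cdot K(q,\eps).
\]
We have $1/2\le K\le M\le q\log_2q$. Changing $\eps$ by a constant factor changes $K$ and $M$ by constant factors.

\section{Previous Work and Our Results}\label{sec:prev}

\subsection{List Size Near Capacity}
Consider a random linear code of rate $1-H_q(p)-\eps$. Zyablov and Pinsker~\cite{ZP81} bounded its list size by $q^{O(1/\eps)}$, and Guruswami, H{\aa}stad and Kopparty~\cite{GHK11} by $C_{p,q}/\eps$. For $q=2$, Li and Wootters strengthened a potential-function argument of~\cite{GHSZ02} to obtain the following.

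\begin{theorem}[\cite{LW21}]\label{thm:lw}
For $p\in(0,1/2)$ and $\eps>0$, a random linear binary code of rate $1-H_2(p)-\eps$ has list size at most $H_2(p)/\eps+2$ with high probability.
\end{theorem}

Guruswami et al.~\cite{GLM22} extended this to the average-radius list size. They also showed, for each fixed $q$, that the leading constant is at least $H_q(p)$. Yuan and Zhu~\cite{YZ26} and Silas~\cite{Sil26} proved the upper bound $H_q(p)/\eps+O_{p,q}(1)$. The sharpest result for a fixed field is due to Silas.

\begin{theorem}[\cite{Sil26}]\label{thm:silas}
For $L\ge L_0(p,q)$, the threshold rate of random linear codes for $(p,L)$-list-decodability lies between $1-(1+\frac1L)H_q(p)$ and $1-(1+\frac1L)H_q(p)+q^{-\Omega_{p,q}(L)}$. For $\eps$ small enough in terms of $p$ and $q$, the list size is $\floor{H_q(p)/\eps}$ or $\floor{H_q(p)/\eps}+1$ with high probability.
\end{theorem}

The bounds that hold uniformly in $q$ are much weaker. Kumar and Mon~\cite{KM26} obtained $16q(H_q(p)/\eps+1)$ by a polynomial method. Using that method, Yuan and Zhu~\cite{YZ26} bounded even the average-radius list size by
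\[
\Big\lfloor\frac{q-1}{q^{\eps/(H_q(p)+\eps)}-1}\Big\rfloor+1=O\Big(\frac{q}{\eps\ln q}\Big).
\]
They showed that the coefficient of $1/\eps$ in the average-radius list size can exceed $H_q(p)$, and that it has order $q/\ln q$ when $p=1-\lambda/q$ for fixed $\lambda>1$. For fixed $p$, their lower bound on this coefficient stays bounded as $q$ grows.

\subsubsection{Our results for the list size}
Our main theorem gives the list size for every field and every gap to capacity.

\begin{theorem}\label{thm:main}
For each $p\in(0,1)$ there are $c,C>0$ such that the following holds for every prime power $q$ with $p<1-1/q$ and every $\eps\in(0,1-H_q(p))$. With high probability, the list size $L$ of a random linear code over $\F_q$ of rate $1-H_q(p)-\eps$ satisfies
\[
c\cdot\max\Big\{\frac1\eps,\ M(q,\eps)\Big\}\ \le\ L\ \le\ \max\Big\{\Big\lfloor\frac{H_q(p)}{\eps}\Big\rfloor+1,\ C\cdot M(q,\eps)\Big\}.
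\]
\end{theorem}

\begin{theorem}\label{thm:avg}
In the setting of Theorem~\ref{thm:main}, the average-radius list size is $\Theta(K(q,\eps)/\eps)$ with high probability.
\end{theorem}

Thus there are three regimes.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|ccc}
 & $\eps\le\frac1{q\ln q}$ & $\frac1{q\ln q}\le\eps\le\frac1q$ & $\eps\ge\frac1q$\\ \hline
list size & $\Theta(\frac1\eps)$ & $\Theta(q\ln q)$ & $\Theta\big(\frac{\ln q}{\eps\ln(2+q\eps)}\big)$\\
average-radius list size & $\Theta(\frac{\ln q}\eps)$ & $\Theta(\frac{\ln q}\eps)$ & $\Theta\big(\frac{\ln q}{\eps\ln(2+q\eps)}\big)$
\end{tabular}
\end{center}
For example, both list sizes are $O(1/\eps)$ once $q\ge\eps^{-1.01}$. At $\eps=1/q$ the list size has order $\frac1\eps\ln\frac1\eps$. Guruswami, Li and Singhal~\cite{GLS26} asked whether an absolute constant times $1/\eps$ always suffices. The answer is therefore no for ordinary list decoding, as~\cite{YZ26} showed it is for the average radius.

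Next we replace the estimate in Theorem~\ref{thm:silas} by an equality. For $x\in\F_q^{L+1}$, let $\omega(x)$ be $L+1$ minus the number of occurrences of the most frequent symbol of $x$. Put
\[
\Psi_L=\min_{0<\theta\le1}\Big\{\ln\Big(\frac1q\sum_{x\in\F_q^{L+1}}\theta^{\omega(x)}\Big)-(L+1)p\ln\theta\Big\},\qquad R_L=1-\frac{\Psi_L}{L\ln q}.
\]

\begin{theorem}\label{thm:exact}
For each $p\in(0,1)$ there is $C$ such that the following holds whenever $p<1-1/q$ and $L\ge Cq\ln q$. With high probability, a random linear code over $\F_q$ of rate $R$ is $(p,L)$-list-decodable if $R<R_L$, and is not if $R>R_L$.
\end{theorem}

For small $\eps$ this decides between the two values in Theorem~\ref{thm:silas}, unless the rate equals one of the numbers $R_L$. For a fixed field such as $\F_2$, the gain over Theorem~\ref{thm:silas} is the removal of an exponentially small error. For growing $q$, the theorem also has the right range. We will see that $R_L\ge1-(1+\frac1L)H_q(p)$, so Theorem~\ref{thm:main} with $\eps=1/q$ shows that the conclusion is false for $q<L<cq\ln q$.

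\subsection{Large Alphabets}
The generalized Singleton bound of Shangguan and Tamo~\cite{ST20} says that a $(p,L)$-list-decodable code of rate $R$ has $p\le\frac L{L+1}(1-R)+o(1)$. Alrabiah, Guruswami and Li~\cite{AGL24a} proved that random linear codes reach radius $\frac L{L+1}(1-R-\eps)$ over fields of size $2^{O(L/\eps)}$. This gives radius $1-R-\eps$ and list size $O(1/\eps)$ with $q=2^{O(1/\eps^2)}$. Goyal and Guruswami~\cite{GG26} reduced the latter to $q=2^{O(\log(1/\eps)/\eps)}$.

In the other direction, radius $1-R-\eps$ requires $q\ge2^{\Omega_R(1/\eps)}$ by the capacity theorem. For each $L\ge2$, radius $\frac L{L+1}(1-R-\eps)$ requires $q\ge2^{\Omega_{L,R}(1/\eps)}$~\cite{AGL24b}.

\subsubsection{Our result for large alphabets}
We match these lower bounds up to the constant in the exponent.

\begin{theorem}\label{thm:singleton}
Let $L\ge1$ and $0<R<1-(1+\frac1L)p-\log_q6$. With high probability, a random linear code over $\F_q$ of rate $R$ is $(p,L)$-average-radius list-decodable.
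\end{theorem}

So $q>6^{1/\eps}$ suffices for radius $\frac L{L+1}(1-R-\eps)$, whatever the value of $L$. Likewise $q\ge6^{2/\eps}$ suffices for radius $1-R-\eps$ with $L=\lceil2/\eps\rceil$.

\section{Simplified result for large alphabets}\label{sec:simple}
We prove Theorem~\ref{thm:singleton} first, since Section~\ref{sec:main} refines the same argument.

\subsection{The approach of \cite{MRRSW}}
Mosheiff, Resch, Ron-Zewi, Silas and Wootters~\cite{MRRSW} showed that entropy determines which small patterns occur in a random linear code. We use an affine version of their framework.

A \emph{configuration} consists of a finite-dimensional $\F_q$-space $V$, a nonzero linear form $\pi:V\to\F_q$, and a random linear map $X:V\to\F_q$. Elements of $\pi^{-1}(1)$ are \emph{points}, and elements of $V_0=\ker\pi$ are \emph{directions}. A vector $v$ \emph{vanishes} if $X(v)=0$, and its \emph{weight} is $\wt(v)=\Pr[X(v)\ne0]$. For a subspace $W$, write $H(W)$ for the entropy of $X|_W$, and similarly for vectors and for conditional entropies. The configuration is \emph{$\alpha$-regular} if
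\[
H(W)\ge\alpha\dim W\qquad\text{for all subspaces }W\subseteq V_0 .
\]

\begin{lemma}[Following \cite{MRRSW}]\label{lem:reduction}
Fix $q$, $L$, $R\in(0,1)$ and $\alpha>0$. Call a configuration \emph{bad} if it has $L+1$ distinct points of weight at most $p$. Let $\cC$ be a random linear code of rate $R$.
\begin{enumerate}
\item[(a)] If $\alpha<(1-R)\ln q$ and no $\alpha$-regular configuration is bad, then with high probability $\cC$ is $(p,L)$-list-decodable.
\item[(b)] If $\alpha>(1-R)\ln q$ and some $\alpha$-regular configuration is bad, then with high probability $\cC$ is not $(p,L)$-list-decodable.
\end{enumerate}
The same holds for average-radius list-decodability, with average weight in place of weight.
\end{lemma}
\begin{proof}
(a) For $1\le d\le L$, at most $(n+1)^{q^d}e^{\alpha dn}$ matrices in $\F_q^{n\times d}$ have an empirical row distribution of entropy less than $\alpha d$. The columns of a fixed matrix of rank $d$ lie in $\cC$ with probability at most $q^{-(1-R)nd}$. So with high probability $\cC$ contains no such matrix of rank $d$. Given distinct $c_0,\dots,c_L\in\cC$ and a center $y$, let $V$ be the span of the vectors $(c_i,1)\in\cC\times\F_q$. Put $\pi(c,t)=t$, and let $X(c,t)$ be the $I$th coordinate of $c-ty$ for a uniform $I\in[n]$. This configuration is $\alpha$-regular, and the weight of $(c_i,1)$ is the relative distance from $c_i$ to $y$.

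(b) We use the following theorem of~\cite{MRRSW}; see also \cite[Theorem 2.5]{GLM22}. Suppose that the image of a distribution $\tau$ on $\F_q^d$ under every linear surjection onto $\F_q^{d'}$, for every $d'$, has entropy at least $\alpha d'$, where $\alpha>(1-R)\ln q$. Then with high probability $\cC$ contains the columns of a matrix with empirical row distribution $\tau+o(1)$.

Replace $X$ by the zero map with a small probability and decrease $\alpha$ slightly. By concavity of entropy, we may then assume that the weights (or their average) are strictly below $p$. Apply the theorem to the law of $X|_{V_0}$, and extend the rows to linear maps $X_1,\dots,X_n$ on $V$ whose empirical law tends to that of $X$. If $v_0,\dots,v_L$ are the given points, then the words $(X_j(v_i-v_0))_{j\le n}$ are codewords. They are distinct, since nonzero directions have positive weight. Their relative distances from $(-X_j(v_0))_{j\le n}$ are $\wt(v_i)+o(1)$.
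\end{proof}

\subsection{Proof of Theorem~\ref{thm:singleton}}\label{sec:bridges}
We split a list recursively along flags of subspaces. This splitting comes from Chen and Zhang's analysis of folded Reed--Solomon codes~\cite{CZ25}. We add a linear order on the list and use only the agreements between vanishing points that are consecutive in this order. Such agreements are cheap to describe.

Let $Q$ be a set of $k\ge2$ points. Choose a basis $v_0,\dots,v_d\in Q$ of $\spn Q$, and put
\[
A_i=\spn(v_0,\dots,v_i),\qquad Q_0=\{v_0\},\qquad Q_i=Q\cap(A_i\setminus A_{i-1})\quad(1\le i\le d).
\]
Arrange the parts $Q_0,\dots,Q_d$ from left to right, and repeat the construction inside each part with at least two points. This orders $Q$. The sets that get split, including $Q$, are the \emph{nodes}. A node with parts $Q_0,\dots,Q_d$ has $d$ \emph{cuts}, the $i$th lying between $Q_{i-1}$ and $Q_i$. Each of the $k-1$ gaps between adjacent points is a cut of exactly one node.

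The $i$th cut $t$ of a node is \emph{bridged} if both $Q_0\cup\dots\cup Q_{i-1}$ and $Q_i$ contain a vanishing point. Its \emph{bridge} $\Gamma_t$ is then the pair formed by the nearest vanishing point on each side of $t$. If $t$ is not bridged, put $\Gamma_t=\bot$.

Every bridge is a pair $(a,a')$ of vanishing points with no vanishing point between them. Conversely, each such pair is the bridge of exactly one cut: in the smallest node containing $a$ and $a'$, take the cut at the left end of the part containing $a'$. So if $z$ points vanish, the number of unbridged cuts is $U=k-\max\{z,1\}$. Writing $\sigma(Q)=\Pr[\text{no point of $Q$ vanishes}]$, we get
\begin{equation}\label{eq:unbridged}
\sum_t\Pr[\Gamma_t=\bot]=\sum_{v\in Q}\wt(v)-\sigma(Q).
\end{equation}

\begin{lemma}\label{lem:node}
In an $\alpha$-regular configuration, consider a node with $d$ cuts. For any random variable $F$,
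\[
d\alpha\le H(F)+\sum_{t\text{ a cut of the node}}\Big(H(\Gamma_t\mid F)+\Pr[\Gamma_t=\bot]\ln q\Big).
\]
\end{lemma}
\begin{proof}
The space $W_i=A_i\cap V_0$ has dimension $i$, so
\[
d\alpha\le H(W_d)\le H(F)+\sum_{i=1}^dH(W_i\mid W_{i-1},F).
\]
If the $i$th cut $t$ has bridge $(a,a')$, then $a'-a\in W_i\setminus W_{i-1}$ vanishes. In that case $\Gamma_t$ and $X|_{W_{i-1}}$ determine $X|_{W_i}$. Otherwise they leave at most $q$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singleton}]
Let $Q$ be a set of $L+1$ points of average weight at most $p$ in an $\alpha$-regular configuration. For a cut $t$, give mass $1/2$ to $\bot$. Give mass $\frac16\,3^{-x-y}$ to the bridge that skips $x$ points to the left of $t$ and $y$ points to the right. The total mass is at most $\frac12+\frac16\cdot\frac94<1$.

In any outcome, the bridges skip disjoint sets of nonvanishing points, and hence at most $U$ points in all. By Gibbs' inequality,
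\[
\sum_tH(\Gamma_t)\le\E\big[U\ln2+(L-U)\ln6+U\ln3\big]=L\ln6 .
\]
Sum Lemma~\ref{lem:node} over all nodes with $F$ constant, and apply \eqref{eq:unbridged}. This gives
\[
L\alpha\le L\ln6+(L+1)p\ln q.
\]
By the assumption on $R$, some $\alpha<(1-R)\ln q$ violates this inequality. Lemma~\ref{lem:reduction}(a) completes the proof.
\end{proof}

\section{Bounding the list size over every field}\label{sec:main}
The proof above loses $\ln6$ nats per point, which is too much when $\eps\ln q$ is small. We now build up the span of a list one dimension at a time and track a potential that cannot exceed $\alpha$. We show that a dimension which captures many points raises the potential by a correspondingly large amount. This is easy if two of the captured points vanish on noticeably different events. If they all vanish on nearly the same event, then conditioning on that event removes most of the loss in the bridge argument.

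Throughout this section, $p\le r-\Delta<r\le p_1$ and the configuration is $\alpha$-regular with $\alpha=h(r)$. In particular, every nonzero direction has weight at least $r$. Put
\[
\beta=h(r)-h(r-\Delta)=\Theta(\Delta\ln q),\qquad K=K(q,\Delta),\qquad M=M(q,\Delta).
\]
A point is \emph{light} if its weight is at most $r-\Delta$. For a set $Q$ of light points, define
\[
\delta(Q)=\sum_{v\in Q}(r-\wt(v))\ge\Delta|Q|,\qquad s(Q)=r-\sigma(Q),\qquad\nul(Q)=|Q|-\rank Q .
\]

A set of points is \emph{collinear} if it has rank at most $2$. A \emph{line} consists of the $q$ points in the span of two distinct points. In a given outcome, a collinear set $B$ is \emph{full} if all its points vanish, \emph{empty} if none do, and \emph{partial} otherwise. A partial set has exactly one vanishing point.

Suppose $B$ is a collinear set of at least two light points. Its span contains a nonzero direction, so $\Pr[B\text{ is not full}]=r+x_B$ for some $x_B\ge0$. Counting nonvanishing points gives
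\begin{equation}\label{eq:line}
\Pr[B\text{ is partial}]=\delta(B)+|B|x_B,\qquad s(B)=\delta(B)+(|B|-1)x_B .
\end{equation}
Hence $x_B\le1/|B|$ and $s(B)\ge\delta(B)$. The last inequality also holds for a single point.

\subsection{The potential function}
For a subspace $W$, let
\[
g(W)=\alpha\dim W-H(W).
\]
Regularity applied to $W\cap V_0$ shows that $g(W)\le\alpha$.

A \emph{step} $(A,Q)$ consists of a subspace $A$ and a nonempty set $Q$ of light points outside $A$, with $\dim(A+\spn Q)=\dim A+1$. Its \emph{gain} is
\[
G=g(A+\spn Q)-g(A)=\alpha-H(v\mid A)\qquad\text{for any }v\in Q .
\]
The gain does not change if $Q$ is replaced by a nonempty subset. Since $H(v)\le h(r-\Delta)$, we have $\beta\le G\le\alpha$. So every set $S$ of light points satisfies
\begin{equation}\label{eq:rank}
0\le\beta\rank S\le g(\spn S)\le\alpha .
\end{equation}

Part (a) of the next lemma is an entropy form of the fact that Hamming balls with distant centers have small intersection. Related estimates are used in~\cite{GHK11,YZ26,Sil26}.

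\begin{lemma}\label{lem:gain}
Let $(A,Q)$ be a step.
\begin{enumerate}
\item[(a)] If $|Q|\ge2$, then $G\ge c\wt(z)$ for some nonzero $z\in\spn Q$.
\item[(b)] If $Q$ is collinear, then $G\ge c\,\delta(Q)$. Otherwise $G\ge c$.
\item[(c)] If $1\le\Lambda\le e^{h'(r)}$, then $G\ge s(Q)\ln\Lambda-\Lambda|Q|/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a light point $v$ we have
\begin{equation}\label{eq:cross}
\E[-\ln\mu_r(X(v))]=\alpha-h'(r)(r-\wt(v))\le\alpha .
\end{equation}

(a) For distinct $v,w\in Q$, there is $a\ne0$ with $z=v+aw\in A$. Given $X(z)=t$, use the distribution $\nu_t(x)=\sqrt{\mu_r(x)\mu_r(x-t)}/Z_t$ for $X(v)$. Here $Z_0=1$, and for $t\ne0$, \eqref{eq:basic} gives
\[
Z_t=1-\big(\sqrt{1-r}-\sqrt{r/(q-1)}\big)^2\le e^{-c}.
\]
Since $\mu_r(X(v)-t)=\mu_r(X(w))$, Gibbs' inequality and \eqref{eq:cross} yield $H(v\mid A)\le\alpha-c\wt(z)$.

(b) For a single point, use \eqref{eq:cross}. Suppose $Q$ is collinear with at least two points. The vector $z$ above spans $\spn Q$ together with any point of $Q$, so it does not vanish when $Q$ is partial. Thus $\wt(z)\ge\delta(Q)$ by \eqref{eq:line}.

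If $Q$ contains linearly independent points $v,w,w'$, then the pairs $(v,w)$ and $(v,w')$ give independent vectors $z,z'$. Their span contains a nonzero direction, so one of them has weight at least $r/2$.

(c) Fix $v\in Q$. Given $X|_A$, some point of $Q$ vanishes exactly when $X(v)$ lies in a certain set $T$, with $0\in T$ and $|T|\le|Q|$. Multiply $\mu_r$ by $\Lambda$ on $T\setminus\{0\}$ and normalize. The normalizing constant is at most $1+\Lambda|Q|/q$, and $X(v)\in T\setminus\{0\}$ with probability $\wt(v)-\sigma(Q)$. Hence
\[
H(v\mid A)\le\alpha-h'(r)(r-\wt(v))-(\wt(v)-\sigma(Q))\ln\Lambda+\Lambda|Q|/q .
\]
Now use $h'(r)\ge\ln\Lambda$.
\end{proof}

\subsection{Clusters}
We choose three constants in order: a small $\eta$, a large $q_0$, and a small $\eta_0$. Call $q$ \emph{large} if $q>q_0$ and \emph{bounded} otherwise. For large $q$, any $\Lambda\in[1,\sqrt q]$ is allowed in Lemma~\ref{lem:gain}(c).

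Let $\sep(v,w)$ be the probability that exactly one of $v,w$ vanishes. This satisfies the triangle inequality. Two light points form a \emph{far pair} if $\sep(v,w)>\eta$. A \emph{cluster} is a set of light points with no far pair. A far pair has $\sigma(\{v,w\})\le r-\eta/2$. So for large $q$, Lemma~\ref{lem:gain}(c) with $\Lambda=\sqrt q$, applied to such a pair, gives
\begin{equation}\label{eq:far}
G\ge(\eta/5)\ln q\qquad\text{for every step $(A,Q)$ in which $Q$ is not a cluster.}
\end{equation}
The following lemma, which handles clusters, is the core of the proof.

\begin{lemma}\label{lem:cluster}
Let $q$ be large, let $J=q^{1/10}$, and let $Q$ be a cluster.
\begin{enumerate}
\item[(a)] At most one line contains more than $J$ points of $Q$.
\item[(b)] If no line does, and $Q$ is not collinear, then $s(Q)\ln q\ge\frac12\delta(Q)\ln q+b(r)|Q|/(8J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
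We may assume $|Q|\ge2$. Fix $v^*\in Q$ and let $F$ be the indicator of $X(v^*)\ne0$. For any other $w\in Q$ we have $r\le\wt(v^*-w)\le\wt(v^*)+\eta$. Therefore $H(F)\le b(r)+b(\eta)$. We also use $b(r)=\Omega(1)$ and $\alpha\ge r\ln q+b(r)-2/q$.

(a) Suppose there are two such lines, with nonzero directions $u_1,u_2$ in their spans. Let $E_i$ be the event that the $i$th line is not full. By \eqref{eq:line}, $\Pr[E_i]\le r+1/J$. The event $E_i$ says that one of two fixed points of $Q$ does not vanish, so its indicator differs from $F$ with probability at most $2\eta$. The two indicators thus have joint entropy at most $b(r)+3b(2\eta)$.

If $u_1,u_2$ are independent, let $W=\spn(u_1,u_2)$, and note that $u_i$ vanishes outside $E_i$. Otherwise let $W$ be the two-dimensional space of directions in the span of both lines. It vanishes outside $E_1\cup E_2$. This union has probability at most $r+2/J$, because both events contain $\{X(u_1)\ne0\}$. In either case,
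\[
H(W)\le b(r)+3b(2\eta)+2(r+2/J)\ln q<2\alpha
\]
for small $\eta$ and large $q$. This contradicts regularity.

(b) Order $Q$ as in \S\ref{sec:bridges}. Among the nodes and the single points, call the maximal collinear ones \emph{blocks}. They divide $Q$ into $D+1$ intervals of size at most $J$, with $D\ge1$. The $D$ cuts between blocks are the \emph{outer} cuts. They are precisely the cuts of the non-collinear nodes. Each such node has at least two cuts, so there are at most $D/2$ such nodes. Summing Lemma~\ref{lem:node} over them gives
\begin{equation}\label{eq:outer}
D\alpha\le\frac D2H(F)+\sum_{t\text{ outer}}H(\Gamma_t\mid F)+\ln q\sum_{t\text{ outer}}\Pr[\Gamma_t=\bot].
\end{equation}

Let $x=\sum_B(|B|-1)x_B$, summed over the blocks with at least two points. A cut inside a block is bridged exactly when the block is full. Subtracting these cuts from \eqref{eq:unbridged}, we obtain
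\begin{equation}\label{eq:outer-prob}
\sum_{t\text{ outer}}\Pr[\Gamma_t=\bot]=Dr+s(Q)-\delta(Q)-x .
\end{equation}
By \eqref{eq:line}, the expected number $Y$ of partial blocks is at most $\delta(Q)+2x$.

It remains to bound the entropies. Call a block \emph{abnormal} if $F=0$ and it is not full, or if $F=1$ and it is not empty. If an abnormal block is not partial, then exactly one of $v^*$ and the block's first point vanishes. So the number $T$ of abnormal blocks satisfies $\E T\le2D\eta+Y$.

The \emph{default} value of $\Gamma_t$ is $\bot$ when $F=1$, and the pair of points adjacent to $t$ when $F=0$. At most $2T$ outer cuts take a non-default value. Indeed, when $F=0$, a cut between two full blocks takes its default value. When $F=1$, the bridges of distinct outer cuts have their right endpoints in distinct nonempty blocks.

Fix an outer cut $t$. For a point $a$ with $i$ whole blocks between its block and $t$, put
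\[
\phi(a)=\begin{cases}\eta(1-\eta)^i/2&\text{if $a$ is the point of its block nearest to $t$,}\\ \eta(1-\eta)^i/(2J)&\text{otherwise.}\end{cases}
\]
On each side of $t$ these numbers sum to at most $1$. Give mass $1-\eta$ to the default value. Among the other values, give mass $\eta/2$ to $\bot$ and mass $\frac\eta2\phi(a)\phi(a')$ to $(a,a')$.

In any outcome, the bridges skip at most $D$ blocks in total. The second case of $\phi$ occurs only for endpoints in partial blocks, and at most twice for each such block. By Gibbs' inequality,
\begin{align*}
\sum_{t\text{ outer}}H(\Gamma_t\mid F)&\le2D\ln\frac1{1-\eta}+2(2D\eta+Y)\ln\frac8{\eta^3}+2Y\ln J\\
&\le D\psi(\eta)+\frac{\delta(Q)+2x}4\ln q
\end{align*}
for large $q$. Here $\psi(\eta)=2\ln\frac1{1-\eta}+4\eta\ln\frac8{\eta^3}$ tends to $0$ with $\eta$. Substituting this and \eqref{eq:outer-prob} into \eqref{eq:outer} gives
\[
s(Q)\ln q\ge D\Big(\frac{b(r)-b(\eta)}2-\frac2q-\psi(\eta)\Big)+\Big(\frac34\delta(Q)+\frac x2\Big)\ln q .
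\]
The coefficient of $D$ is at least $b(r)/4$. Since $|Q|\le2DJ$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:cluster-gain}
Let $q$ be large and let $(A,Q)$ be a step in which $Q$ is a cluster. Then $G\ge c\alpha\,\delta(Q)/K$. Moreover, $G\ge c\alpha|Q|/M$ unless $q\Delta<9$ and $|Q|\le2q$. Consequently, every cluster has $\delta(Q)=O(K)$ and $|Q|=O(M)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cluster}(a), we can split $Q$ into a collinear part and a part with at most $J$ points on each line. Let $Q'$ be a nonempty one of the two parts. Both $\alpha\delta(Q')/K$ and $\alpha|Q'|/M$ are at most
\[
\Phi=(\delta(Q')+|Q'|/q)\ln(2+q\Delta).
\]
If $Q'$ is not collinear, Lemma~\ref{lem:cluster}(b) and Lemma~\ref{lem:gain}(c) with $\Lambda=\sqrt q$ give
\[
G\ge\frac{\delta(Q')\ln q}4+\frac{b(r)|Q'|}{16J}-\frac{|Q'|}{\sqrt q}=\Omega(\Phi).
\]
If $Q'$ is collinear and $q\Delta\ge9$, take $\Lambda=\sqrt{q\Delta}\ge3$. We have $s(Q')\ge\delta(Q')$ and $|Q'|/q\le\delta(Q')/\Lambda^2$, so $G\ge\delta(Q')(\ln\Lambda-1/\Lambda)=\Omega(\Phi)$.

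If $Q'$ is collinear and $q\Delta<9$, then $|Q'|\le q$ and $\alpha/K\le\ln11$. Here Lemma~\ref{lem:gain}(b) gives $G=\Omega(\alpha\delta(Q')/K)$.

The first two claims follow by taking the part with larger $\delta$ and the part with more points, respectively. For the last claim, apply them to the step $(V_0,Q)$, whose gain is at most $\alpha$, and note that $q=O(M)$ when $q\Delta<9$.
\end{proof}

Call a set of light points \emph{degenerate} if its span contains a nonzero vector of weight less than $\eta_0$. We now have, for every $q$ and every step,
\begin{align}
G&\ge c\alpha\min\{1,\delta(Q)/K\},\label{eq:gain-delta}\\
G&\ge c\alpha\min\{1,|Q|/M\}\qquad\text{if $|Q|\ge2$ and $Q$ is not degenerate.}\label{eq:gain-size}
\end{align}
For bounded $q$ we have $\alpha=O(1)$, so these follow from Lemma~\ref{lem:gain}(b) and (a). For large $q$ they follow from \eqref{eq:far} and Lemma~\ref{lem:cluster-gain}. In the exceptional case of that lemma, $\alpha|Q|/M=O(1)$ and Lemma~\ref{lem:gain}(a) applies.

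\subsection{Adding up the gains}
The minimum with $1$ in \eqref{eq:gain-delta} and \eqref{eq:gain-size} leaves open the possibility that one step captures almost the whole list. The next lemma lets us avoid such steps.

\begin{lemma}\label{lem:heavy}
There are constants $j$ and $\gamma>0$ with the following property. Let $S$ be a set of light points of rank at least $2$, let $B\subseteq S$ be a basis of $\spn S$, and let $\nu$ be a probability measure on $S$. If $q$ is large, assume that every cluster has measure less than $1/2$. Then some proper subspace of $\spn S$ has measure at least $\gamma$ and contains all but at most $j$ points of $B$.
\end{lemma}
\begin{proof}
Take $j=\lceil4/\eta\rceil+1$ and $\gamma=\min\{2^{-j},\eta/8,1/(q_0+1)\}$. If $q$ is bounded, remove two points from $B$. The $q+1$ hyperplanes of $\spn S$ that contain the rest of $B$ cover $S$, so one of them works. Now let $q$ be large, and suppose that there is no such subspace.

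First assume $\rank S\le j$. Then every proper subspace has measure less than $\gamma$, so in each outcome the vanishing points have measure $1$ or less than $\gamma$. The average of $\sep(v,w)$ over independent $v,w\sim\nu$ is therefore at most $2\gamma$. By Markov's inequality, some set $\{w:\sep(v,w)\le4\gamma\}$ has measure at least $1/2$. This set is a cluster, a contradiction.

Next assume $\rank S>j$, and let $A$ be spanned by all but $j$ points of $B$. We choose far pairs $Q_1,\dots,Q_j\subseteq S$ in turn. We require $Q_i$ to avoid each subspace spanned by $A$ and one point from each of $Q_1,\dots,Q_{i-1}$. These subspaces have total measure less than $2^{i-1}\gamma\le1/2$. So the remaining points do not form a cluster, and $Q_i$ exists.

By construction, $A$ together with one point from each pair always spans $\spn S$. Given $X|_A$, we can describe $X|_{\spn S}$ by naming one point of each pair, a vanishing one if possible, and giving its value. Since $\sigma(Q_i)\le r-\eta/2$,
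\[
H(\spn S\mid A)\le j\big(2\ln2+(r-\eta/2)\ln q\big)\le j\big(\alpha-(\eta/4)\ln q\big).
\]
As $g(A)\ge0$, this gives $g(\spn S)>\ln q\ge\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:total}
Every set $P$ of light points has $\delta(P)=O(K)$. If $P$ is not degenerate, then $\nul(P)=O(M)$.
\end{lemma}
\begin{proof}
For the first claim let $f(S)=\delta(S)/K$, and for the second let $f(S)=\nul(S)/M$. Both functions are monotone. Let $C_0$ be a large constant, and suppose $S\subseteq P$ has $f(S)\ge C_0$. Then $\rank S\ge2$. Choose a basis $B\subseteq S$. Let $\nu(v)$ be proportional to $r-\wt(v)$ in the first case, and let $\nu$ be uniform on $S\setminus B$ in the second. For large $q$, Lemma~\ref{lem:cluster-gain} shows that clusters have measure less than $1/2$.

Let $S'$ consist of the points of $S$ in the subspace given by Lemma~\ref{lem:heavy}. In the first case $\delta(S')\ge\gamma\delta(S)$, and in the second $\nul(S')\ge\gamma\nul(S)-j$. So in both cases
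\[
f(S')\ge(\gamma/2)f(S)\ge1 .
\]
Enlarge $S'$ within $S$ until $A=\spn S'$ is a hyperplane of $\spn S$ and $S'=S\cap A$. Then $(A,S\setminus S')$ is a step, and $\nul(S)-\nul(S')=|S\setminus S'|-1$. By \eqref{eq:gain-delta} or \eqref{eq:gain-size}, its gain is at least
\[
c\alpha\min\{1,f(S)-f(S')\}=\Omega\Big(\alpha\ln\frac{f(S)}{f(S')}\Big).
\]
Start with $S=P$ and repeat until $f$ drops below $C_0$. By \eqref{eq:rank}, the gains sum to at most $\alpha$. Hence $f(P)\le C_0e^{O(1)}$.
\end{proof}

Degenerate sets can have large nullity, so they need a separate argument. A vector of very low weight is also treated as a separate case in~\cite{YZ26}.

\begin{lemma}\label{lem:degenerate}
A degenerate set $P$ of light points has $|P|\le\alpha/(2\beta)+O(M)$.
\end{lemma}
\begin{proof}
Assume $|P|\ge2$. Let $z$ be a nonzero vector of $\spn P$ of least weight $w<\eta_0<p$. It is not a direction, so we may scale it to be a point. Its difference from any other point of $P$ has weight at least $r$, so $w\ge\Delta$.

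Extend $A_0=\spn(z)$ to $\spn P$ by adding one point of $P$ at a time. This gives steps $(A_{i-1},Q_i)$, where the sets $Q_i=P\cap(A_i\setminus A_{i-1})$ partition $P\setminus\{z\}$. Their gains sum to at most $\alpha-g(A_0)=H(z)\le h(w)\le h(\eta_0)$. In particular there are at most $h(\eta_0)/\beta$ steps. By the choice of $\eta_0$, we can make $h(\eta_0)/\ln q$ as small a constant as we wish.

If $q$ is bounded, Lemma~\ref{lem:gain}(b) then forces each $Q_i$ to be collinear. So $|P|\le1+qh(\eta_0)/\beta\le1+\alpha/(2\beta)$.

If $q$ is large, each $Q_i$ is a cluster by \eqref{eq:far}. The steps with $|Q_i|=1$ contain at most $\alpha/(4\beta)$ points in total. Those with gain at least $c\alpha|Q_i|/M$ contain $O(M)$ points. By Lemma~\ref{lem:cluster-gain}, other steps exist only if $q\Delta<9$, and each has at most $2q$ points. Each has gain $\Omega(w)$ by Lemma~\ref{lem:gain}(a), while
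\[
h(w)\le w\ln\frac{eq}{\Delta}\le w\Big(3\ln q+\frac1{q^2\Delta}\Big).
\]
So these steps contain $O(q\ln q)+O(1/(q\Delta))$ points, with constants independent of $q_0$. The first term is $O(M)$ because $q\Delta<9$. The second is at most $\alpha/(4\beta)=\Theta(1/\Delta)$ because $q$ is large.
\end{proof}

We can now show that each dependency in a long list uses up a definite part of the potential.

\begin{lemma}\label{lem:key}
There are constants $c_1,C_1$ such that every set $P$ of light points with $|P|\ge\alpha/(2\beta)+C_1M$ satisfies
\[
\beta|P|+\frac{c_1\alpha}M\nul(P)\le\alpha .
\]
\end{lemma}
\begin{proof}
For large $C_1$, the set $P$ is not degenerate, so $\nul(P)\le CM$ by Lemma~\ref{lem:total}. Then \eqref{eq:rank} gives $|P|\le\alpha/\beta+CM$. Comparing with the hypothesis, we get $\beta\le\alpha/(2(C_1-C)M)$.

Extend $\{0\}$ to $\spn P$ as in the previous proof, obtaining steps whose sets $Q_i$ partition $P$. Since $\sum_i(|Q_i|-1)=\nul(P)$, every $|Q_i|$ is $O(M)$. By \eqref{eq:gain-size}, a step with $|Q_i|\ge2$ has gain at least $2c_1\alpha|Q_i|/M$, for some $c_1$ independent of $C_1$. For large $C_1$ this is at least $(\beta+c_1\alpha/M)|Q_i|$. The other steps have gain at least $\beta$, and the gains sum to at most $\alpha$.
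\end{proof}

\subsection{Proofs of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:avg}}
We may assume $\eps\le\eps_0$. Indeed, both bounds are $O(1)$ at $\eps=\eps_0$, and they pass to subcodes. Since $K,M\ge1/2$, larger $\eps$ is covered by increasing the constants.

For Theorem~\ref{thm:main}, let $L=\max\{\floor{H_q(p)/\eps}+1,\floor{C\,M(q,\eps)}\}$. Choose $\eps'\in(\eps/2,\eps)$ with $L>H_q(p)/\eps'$. Define $r$ by $H_q(r)=H_q(p)+\eps'$, and let $\Delta=r-p=\Theta(\eps)$. Suppose that an $h(r)$-regular configuration has a set $P$ of $L+1$ points of weight at most $p$. Then
\[
|P|>H_q(p)/\eps'+1=\alpha/\beta\qquad\text{and}\qquad|P|\ge2C_1M
\]
if $C$ is large. Lemma~\ref{lem:key} applies and gives $\beta|P|\le\alpha$, a contradiction. Now apply Lemma~\ref{lem:reduction}(a).

For Theorem~\ref{thm:avg}, define $r$ by $H_q(r)=H_q(p)+\eps/2$, and let $\Delta=(r-p)/2$. Suppose that $m$ points of an $h(r)$-regular configuration have average weight at most $p$. The numbers $r-\wt(v)$ sum to at least $2m\Delta$, and each point that is not light contributes less than $\Delta$. So the set $P$ of light points has $\delta(P)\ge m\Delta$. Lemma~\ref{lem:total} gives $m=O(K(q,\eps)/\eps)$, and Lemma~\ref{lem:reduction}(a) applies again. \qed

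\section{Characterizing the threshold rate}\label{sec:exact}
We now prove Theorem~\ref{thm:exact}. Silas~\cite{Sil26} showed, for fixed $q$ and large $L$, that lists with linear dependencies do not appear before independent ones. Lemma~\ref{lem:key} gives this in the optimal range of $L$. For the converse, we replace the independent errors used in~\cite{GLM22,Sil26} by the exact entropy maximizer. Throughout, $L\ge Cq\ln q$ for a large constant $C$.

\begin{lemma}\label{lem:psi}
The number $\Psi_L$ is the maximum of $H(Y_1-Y_0,\dots,Y_L-Y_0)$ over random vectors $Y\in\F_q^{L+1}$ with $\Pr[Y_i\ne0]\le p$ for all $i$. The maximum is attained by an exchangeable $Y$. Moreover, $\Psi_L=(L+1)h(p)-\xi$ with $0\le\xi\le e^{-\Omega(L)}$.
\end{lemma}
\begin{proof}
The differences carry the same information as the class of $Y$ modulo the all-ones vector $\mathbf 1$, and $\omega$ is the least Hamming weight in a class. So the class of $Y$ has $\E\,\omega\le(L+1)p$. By Lagrange duality, $\Psi_L$ is the largest entropy of a random class under this constraint. The maximizing law is unique, and hence invariant under permutations of the coordinates. Sample a class from it, and let $Y$ be a uniformly random representative of least weight. This $Y$ is exchangeable, so $\Pr[Y_i\ne0]\le p$ for each $i$.

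Clearly $\Psi_L\le H(Y)\le(L+1)h(p)$. For the lower bound, take independent samples from $\mu_p$. By \eqref{eq:basic} and Hoeffding's inequality, $0$ is the unique most frequent symbol except with probability $qe^{-\Omega(L)}$. By Fano's inequality, the entropy of the vector given its class is at most $e^{-\Omega(L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose $R<R_L$. Choose $\alpha$ with $\Psi_L/L<\alpha<(1-R)\ln q$ and $\alpha\le(1+2/L)h(p)$. Then $\alpha=h(r)$ for some $r\in(p,p_1]$. Put $\Delta=r-p$, so that $\beta=\alpha-h(p)$. Let $P$ be a set of $L+1$ points of weight at most $p$ in an $\alpha$-regular configuration. From $L\alpha>(L+1)h(p)-\xi$ we get
\[
\beta|P|>\alpha-\xi .
\]
In particular $\alpha/(2\beta)\le\frac23|P|$. Also $C_1M\le C_1q\log_2q\le\frac13|P|$. Lemma~\ref{lem:key} now gives
\[
\nul(P)\le\frac{M\xi}{c_1\alpha}=O\big(Le^{-\Omega(L)}\big)<1.
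\]
So $P$ is linearly independent, and its differences span a space $W\subseteq V_0$ of dimension $L$. Regularity and Lemma~\ref{lem:psi} give $L\alpha\le H(W)\le\Psi_L$, a contradiction. The first half follows from Lemma~\ref{lem:reduction}(a).

Suppose $R>R_L$. Let $Y$ be the exchangeable maximizer. Put $V=\F_q^{L+1}$, $\pi(v)=\sum_iv_i$ and $X(v)=\sum_iv_iY_i$. The standard basis vectors $e_i$ are $L+1$ points of weight at most $p$. By Lemma~\ref{lem:reduction}(b), it suffices to prove regularity with $\alpha=\Psi_L/L$. That is, we need $g(W)=\alpha\dim W-H(W)\le0$ for all $W\subseteq V_0$.

Submodularity of entropy gives $g(W+W')+g(W\cap W')\ge g(W)+g(W')$. So the subspaces of $V_0$ that maximize $g$ are closed under sums. The largest one, $W^*$, is therefore invariant under permutations of the coordinates. If $W^*$ contains a nonconstant vector, subtracting its image under a suitable transposition gives a nonzero multiple of some $e_i-e_{i'}$. In that case $W^*=V_0$. Since $g(V_0)=g(\{0\})=0$, only $W^*=\spn(\mathbf 1)$ remains. So we need $H(\sum_iY_i)\ge\alpha$.

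The relative entropy of $Y$ with respect to $\mu_p^{L+1}$ is at most $(L+1)h(p)-H(Y)\le\xi$. The distribution $\mu_p$ is a mixture of the point mass at $0$ and the uniform distribution, in which the latter has weight at least $p$. Hence, under $\mu_p^{L+1}$, the sum of the coordinates takes each value with probability at most $1/q+(1-p)^{L+1}$. By data processing,
\[
H\Big(\sum_iY_i\Big)\ge-\ln\big(1/q+(1-p)^{L+1}\big)-\xi\ge\ln q-e^{-\Omega(L)} .
\]
This exceeds $(1+1/L)h(p)\ge\alpha$, because $\ln q-h(p)\ge h(p_1)-h(p)=\Omega(\ln q)$.
\end{proof}

\section{Conclusion}
For each fixed radius, we have found the order of both list sizes of a random linear code over every field, and the exact threshold rate for long lists. The behavior in Theorem~\ref{thm:lw} persists over $\F_q$ until $\eps$ has order $1/(q\ln q)$. At that point unions of lines begin to give longer lists. Three questions remain.
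\begin{enumerate}
\item What is the leading constant when $\eps=q^{-a}$ with $0<a\le1$? What is the leading constant for the average radius when $q\ge3$ is fixed?
\item How does the list size behave when $p$ approaches $1-1/q$ as $q$ grows?
\item What is the least constant that can replace $6$ in Theorem~\ref{thm:singleton}?
\end{enumerate}

\begin{thebibliography}{MRRSW20}
\bibitem[AGL24a]{AGL24a} O.~Alrabiah, V.~Guruswami and R.~Li. Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields. STOC 2024.
\bibitem[AGL24b]{AGL24b} O.~Alrabiah, V.~Guruswami and R.~Li. AG codes have no list-decoding friends: approaching the generalized Singleton bound requires exponential alphabets. SODA 2024.
\bibitem[CZ25]{CZ25} Y.~Chen and Z.~Zhang. Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.
\bibitem[GG26]{GG26} R.~Goyal and V.~Guruswami, 2026. Result quoted from \cite[Section 1]{YZ26}.
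\bibitem[GHK11]{GHK11} V.~Guruswami, J.~H{\aa}stad and S.~Kopparty. On the list-decodability of random linear codes. \emph{IEEE Trans. Inform. Theory}, 2011.
\bibitem[GHSZ02]{GHSZ02} V.~Guruswami, J.~H{\aa}stad, M.~Sudan and D.~Zuckerman. Combinatorial bounds for list decoding. \emph{IEEE Trans. Inform. Theory}, 2002.
\bibitem[GLM+22]{GLM22} V.~Guruswami, R.~Li, J.~Mosheiff, N.~Resch, S.~Silas and M.~Wootters. Bounds for list-decoding and list-recovery of random linear codes. \emph{IEEE Trans. Inform. Theory}, 2022.
\bibitem[GLS26]{GLS26} V.~Guruswami, S.~Li and M.~Singhal. Average-radius list-decodability of random linear codes. arXiv:2608.22663.
\bibitem[KM26]{KM26} Kumar and Mon, 2026. Result quoted from \cite[Section 1.3]{Sil26}.
\bibitem[LW21]{LW21} R.~Li and M.~Wootters. Improved list-decodability of random linear binary codes. \emph{IEEE Trans. Inform. Theory}, 2021. arXiv:1801.07839.
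\bibitem[MRRSW20]{MRRSW} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas and M.~Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.
\bibitem[Sil26]{Sil26} S.~Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570.
\bibitem[ST20]{ST20} C.~Shangguan and I.~Tamo. Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius. STOC 2020.
\bibitem[YZ26]{YZ26} C.~Yuan and R.~Zhu. List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070.
\bibitem[ZP81]{ZP81} V.~Zyablov and M.~Pinsker. List concatenated decoding. \emph{Problemy Peredachi Informatsii}, 1981.
\end{thebibliography}

\appendix
\section{Lower bounds on the list size}\label{app:lb}
Here we prove the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:avg}. Yuan and Zhu~\cite{YZ26} build average-radius lists from lines through a common point, together with independent extra points. We use skew lines instead, and show that about $K(q,\eps)$ of them fit near one center.

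We may assume $\eps\le\eps_0$, since otherwise the claimed bounds are constants and the list size is at least $1$. Define $r$ by $H_q(r)=H_q(p)+2\eps$, and let $\Delta=r-p=\Theta(\eps)$. Put
\[
k=\min\{q,\floor{r/\Delta}\},\qquad N=\max\Big\{1,\Big\lfloor\frac{r(1-r)\ln q}{\ln(8q/k)}\Big\rfloor\Big\}.
\]
Then $k=\Theta(\min\{q,1/\eps\})$ and $N=\Omega(K(q,\eps))$.

Fix $T\subseteq\F_q$ of size $k$. Let $V=V_1\oplus\dots\oplus V_N$, where $V_i$ has a basis consisting of a point $v_i$ and a direction $u_i$. Define $X$ independently on each $V_i$. With probability $1-r$ it is zero there. Otherwise $i$ is \emph{active}: we choose $X(u_i)$ uniformly from $\F_q\setminus\{0\}$, and put $X(v_i)=-t_iX(u_i)$ for an independent uniform $t_i\in T$. Each of the $Nk$ points $v_i+tu_i$ with $t\in T$ has weight $r(1-1/k)\le p$.

\begin{lemma}\label{lem:skew}
This configuration is $h(r)$-regular.
\end{lemma}
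\begin{proof}
Let $W\subseteq V_0$. For $I\subseteq[N]$, let $\rho(I)$ be the dimension of the projection of $W$ to $\bigoplus_{i\in I}V_i$. The function $\rho$ is submodular.

If $\rho$ is additive, then $W$ is the direct sum of its projections to the $V_i$. Each of these then lies in $V_0\cap V_i=\spn(u_i)$. The variables $X(u_i)$ are independent with law $\mu_r$, so $H(W)=h(r)\dim W$.

Otherwise $N\ge2$, and there are $S\subseteq[N]$ and distinct $i,j\notin S$ with
\[
\rho(S\cup\{i\})-\rho(S)\ge\rho(S\cup\{i,j\})-\rho(S\cup\{j\})+1 .
\]
Order $[N]$ by listing $S$, then $j$, then $i$, then the rest. Let $d_l$ be the increase in $\rho$ when $l$ is added to all its predecessors, so that $\sum_ld_l=\dim W$. By submodularity, $\rho(I)\ge\sum_{l\in I}d_l$ for every $I$, with an extra $1$ when $i\in I$ and $j\notin I$. For the random set $I$ of active indices, this gives
\[
\E\rho(I)\ge r\dim W+r(1-r).
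\]
Given $I$, the restriction of $X$ to each active $V_l$ is uniform on $k(q-1)$ of the $q^2$ linear maps. So each value of $X|_W$ has conditional probability at most $(2q/k)^Nq^{-\rho(I)}$. Using $h(r)\le r\ln q+\ln2$ and $\dim W\le2N$, we obtain
\[
H(W)\ge\E\rho(I)\ln q-N\ln\frac{2q}k\ge h(r)\dim W+r(1-r)\ln q-N\ln\frac{8q}k\ge h(r)\dim W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:skew} and~\ref{lem:reduction}(b), the list size is at least $Nk=\Omega(M(q,\eps))$ with high probability. If $\eps\ge c/(q\ln q)$, this is also $\Omega(1/\eps)$.

If $\eps<c/(q\ln q)$ and $c$ is small, then Theorem~\ref{thm:exact} applies to $L=\floor{H_q(p)/(4\eps)}$. By Lemma~\ref{lem:psi},
\[
R_L\le1-H_q(p)-\frac{H_q(p)}{2L}<1-H_q(p)-\eps.
\]
So the list size exceeds $L$ with high probability.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:avg}]
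Enlarge an $h(r)$-regular configuration $V$ to $V\oplus\spn(v)$, where $v$ is a new point and $X(v)\sim\mu_r$ is independent of $X|_V$. The result is still $h(r)$-regular. Indeed, a space $W$ of directions not contained in $V$ is spanned by $W\cap V$ and a vector $v+x$ with $x\in V$. Hence $H(W)\ge H(W\cap V)+H(v+x\mid V)=H(W\cap V)+h(r)$.

Add such points to the $Nk$ points above until there are $m=N\floor{r/\Delta}$ in all. Their total weight is $mr-Nr\le m(r-\Delta)=mp$. By Lemma~\ref{lem:reduction}(b), the average-radius list size is at least $m=\Omega(K(q,\eps)/\eps)$ with high probability.
\end{proof}

\end{document}
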